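\documentclass[oneside,british]{amsart}
\usepackage[T1]{fontenc}
\usepackage{babel,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}_\Lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\bo}{\partial\Omega}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Sharp bounds for non-zero constraints]{Sharp bounds for non-zero constraints in elliptic PDE with random boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reconstructions in hybrid imaging rely on solutions of an elliptic PDE that satisfy non-zero constraints. Alberti showed that $N$ sub-Gaussian random measurements enforce an $n$-linear constraint in dimension $d$, except with probability $CN^d\exp(-cN^{1/n})$. We obtain the optimal rate $Ce^{-cN}$, with no moment assumptions, simultaneously for all coefficients in the a priori class, and up to the boundary.

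For Gaussian data and the standard determinantal constraints, $n+d$ boundary values suffice almost surely, and we find the exact order of the probability that the lower bound is small. No distribution chosen independently of the coefficients succeeds with fewer boundary values. This follows from a rearrangement theorem, which also shows that for $d\ge3$ any finite family of boundary values produces a common critical point for some smooth scalar conductivity.
\end{abstract}

\maketitle

\section{Introduction}

Hybrid imaging methods couple two physical phenomena in order to measure, inside a body, quantities that involve both the coefficients of a PDE and its solutions \cite{AC18,Bal}. To extract the coefficients one typically divides by a solution, or inverts a matrix of gradients. The boundary values must therefore keep these objects away from zero, and they have to be chosen before the coefficients are known.

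For the planar conductivity equation, extensions of the Rad\'o--Kneser--Choquet theorem provide such a choice \cite{AN}. In three dimensions, prescribed boundary values may lead to vanishing Jacobians \cite{Cap} and to critical points \cite{ABD}. The Runge approximation yields suitable solutions in any dimension, but these depend on the coefficients \cite{BU}. Alberti and Capdeboscq \cite{AC22} proved that, for a determinant of size $n$, the suitable $(n+d)$-tuples of boundary values form an open and dense set; see also \cite{CLR}, and \cite{CD} for piecewise regular coefficients. They asked whether a random choice succeeds with high probability, or even with probability one.

The first question was answered by Alberti \cite[Theorem~1]{Al}. For a fixed operator, $N$ groups of $n$ sub-Gaussian boundary values enforce an $n$-linear constraint in an interior subdomain, with a uniform lower bound, with probability at least
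\begin{equation}\label{eq:old}
1-C_1N^d\exp(-C_2N^{1/n}).
\end{equation}
To our knowledge, this is still the best available estimate. It is used in \cite{ACZ}, where it is noted that no proof is available up to the boundary. The constants in \eqref{eq:old} do not tell how many measurements are needed, and \cite{Al} asks whether a different random choice could reduce their number.

In this work we determine both the rate and the number. Theorem~\ref{thm:exp} replaces \eqref{eq:old} by $1-C_1e^{-C_2N}$, for every non-degenerate distribution and for all operators of the a priori class at once. Theorem~\ref{thm:gauss} shows that $n+d$ Gaussian boundary values enforce the standard constraints with probability one, and gives matching upper and lower estimates for the probability of a small lower bound. Theorem~\ref{thm:neg} shows that no distribution achieves probability one with fewer boundary values.

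The last result rests on Theorem~\ref{thm:rearr}. It states that the coefficients can be designed so that given boundary values produce, approximately, a prescribed space of solutions in a small ball.

The paper is organised as follows. Section~\ref{sec:main} contains the setting and the main results, and Section~\ref{sec:rearr} the rearrangement theorem. The four theorems are proved, in order, in Sections~\ref{sec:p1}--\ref{sec:p4}.

\section{Non-zero constraints with random boundary values}\label{sec:main}

\subsection{The elliptic equation}
Let $\Omega\subseteq\R^d$, $d\ge2$, be a bounded connected Lipschitz domain. For $\Lambda\ge1$, let $\LL$ be the class of operators considered in \cite{Al}, namely $Lu=-\div(a\nabla u)+qu$ with real coefficients such that
\begin{itemize}
\item $a^T=a$, $a\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$, $\|a\|_{W^{1,\infty}(\Omega)}\le\Lambda$ and $\|q\|_\infty\le\Lambda$;
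\item $L\colon H^1_0(\Omega)\to H^{-1}(\Omega)$ is invertible and $\|L^{-1}\|\le\Lambda$.
\end{itemize}
We call $L$ \emph{admissible} if it belongs to $\LL$ for some $\Lambda$. We denote by $u^\phi$ the solution of $Lu=0$ in $\Omega$, $u=\phi$ on $\bo$.

The boundary values lie in a Hilbert space $H$, and the constraints are imposed in $K=\overline{\Omega'}$. We treat two settings together; the first is that of \cite{Al}.
\begin{enumerate}
\item[(I)] $\Omega'\Subset\Omega$ is a Lipschitz domain and $H=H^{1/2}(\bo)$.
\item[(II)] $\Omega'=\Omega$ is smooth and $H=H^k(\bo)$ for a fixed $k>(d+3)/2$, so that $H\subseteq C^2(\bo)$.
\end{enumerate}

\subsection{Non-zero constraints}
Let $\zeta\colon C^{1,1/2}(K)^n\to C^{0,1/2}(K)$ be multilinear, bounded and local. Locality means that $\zeta(u_1,\dots,u_n)(x)$ depends only on the germs of the $u_i$ at $x$. We always make the following assumption, which is implied by \cite[Assumption~1]{Al}.

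\begin{assumption}\label{ass}
For every $x\in K$, the form $\zeta(\cdot)(x)$ is not identically zero.
\end{assumption}

Write $ju=(u,\nabla u)$. Lemma~\ref{lem:jet} below shows that
\begin{equation}\label{eq:A}
\zeta(u_1,\dots,u_n)(x)=A_x(ju_1(x),\dots,ju_n(x))
\end{equation}
for some $n$-linear forms $A_x$ on $\R^{d+1}$. We say that $\zeta$ is \emph{of class} $\alpha\in[1/2,1]$ if $x\mapsto A_x$ belongs to $C^{0,\alpha}(K)$. By the same lemma, every $\zeta$ is of class $1/2$.

\subsection{Examples}
The four \emph{standard constraints} \cite[\S2.3]{Al} are of class $1$ and have the form $\zeta(u_1,\dots,u_n)=\det[\D u_1\cdots\D u_n]$:
\begin{itemize}
\item $\zeta_1$ (nodal points): $\D u=u$ and $n=1$;
\item $\zeta_2$ (critical points): $\D u=\partial_1u$ and $n=1$;
\item $\zeta_3$ (Jacobian): $\D u=\nabla u$ and $n=d$;
\item $\zeta_4$ (augmented Jacobian): $\D u=(u,\nabla u)$ and $n=d+1$.
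\end{itemize}
Given $m$ solutions, one may use any $n$ of them at each point. The stability of the resulting inversion is governed by the smallest singular value
\[
S_m=\min_{x\in K}\ \min_{|\xi|=1}\Big(\frac1m\sum_{i=1}^m|\xi\cdot\D u_i(x)|^2\Big)^{1/2}.
\]
By the Cauchy--Binet formula, for every $x\in K$ there are $i_1,\dots,i_n$ such that $|\zeta(u_{i_1},\dots,u_{i_n})(x)|\ge S_m^n$. If $S_m=0$, all these determinants vanish at some point.

\subsection{Main results}
Let $\nu$ be a Borel probability measure on $H$. We sample $\phi_i^l\sim\nu$ independently for $i=1,\dots,n$ and $l=1,\dots,N$, denote the solutions by $u_i^l$, and set
\[
Z_N=\min_{x\in K}\ \max_{l=1,\dots,N}|\zeta(u_1^l,\dots,u_n^l)(x)|.
\]
The \emph{a priori data} are $\Omega$, $\Omega'$, $H$, $\Lambda$, $\zeta$, $\alpha$ and $\nu$.

\begin{thm}\label{thm:exp}
Suppose that $\nu$ is not concentrated on a proper closed linear subspace of $H$. There are $C_1,C_2,C_3>0$, depending only on the a priori data, such that for every $N\ge1$ the following holds with probability at least
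\[
1-C_1e^{-C_2N}.
\]
For every $L\in\LL$ and every $x\in K$, at least $C_2N$ indices $l$ satisfy
\[
|\zeta(u_1^l,\dots,u_n^l)(x)|\ge C_3.
\]
In particular, $Z_N\ge C_3$ for all $L\in\LL$.
\end{thm}

\begin{thm}\label{thm:gauss}
Let $\nu$ be a centred Gaussian measure with injective covariance. There are $c,C>0$, depending only on the a priori data, such that the following holds for every $L\in\LL$ and $\epsilon\in(0,1]$.
\begin{enumerate}
\item[(a)] Let $\zeta$ be of class $\alpha$. If $N\le d$, then $\P(Z_N=0)\ge c$. If $N>d$, then
\[
(c\epsilon)^{N-d}\le\P(Z_N\le\epsilon)\le\epsilon^{-d/\alpha}\big(C\epsilon\log^{n-1}(e/\epsilon)\big)^N.
\]
\item[(b)] If $\zeta$ is a standard constraint and $N>d$, then
\[
(c\epsilon)^{N-d}\le\P(Z_N\le\epsilon)\le(C\epsilon)^{N-d}.
\]
\item[(c)] Let $\zeta$ be a standard constraint, and let $\phi_1,\dots,\phi_m\sim\nu$ be independent. If $m<n+d$, then $\P(S_m=0)\ge c$. If $m\ge n+d$, then
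\[
(c\epsilon)^{m-n-d+1}\le\P(S_m\le\epsilon)\le(C\epsilon)^{m-n-d+1}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:neg}\
\begin{enumerate}
\item[(a)] Let $\zeta$ be a standard constraint and $m<n+d$. Let $(\phi_1,\dots,\phi_m)$ have an arbitrary Borel distribution on $H^{1/2}(\bo)^m$. There is an admissible $L$ such that, with positive probability, $\D u^{\phi_1},\dots,\D u^{\phi_m}$ fail to span $\R^n$ at some point of $\Omega'$. If $d\ge3$ and $\zeta\ne\zeta_1$, one may take $L=-\div(\gamma\nabla\cdot)$ with a positive scalar $\gamma\in C^\infty(\overline\Omega)$.
\item[(b)] Let $d\ge3$ and $x_0\in\Omega$, and let $V\subseteq H^{1/2}(\bo)$ be a finite-dimensional subspace. There is a positive scalar $\gamma\in C^\infty(\overline\Omega)$ such that, for $L=-\div(\gamma\nabla\cdot)$,
\[
\nabla u^\phi(x_0)=0\quad\text{for every }\phi\in V.
\]
\end{enumerate}
\end{thm}

Let us discuss these statements.
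\begin{itemize}
\item Theorem~\ref{thm:exp} contains \cite[Theorem~1]{Al}, because a centred measure with injective covariance satisfies its hypothesis. No moments are required, and the event does not depend on $L$. The exponential rate is optimal by Theorem~\ref{thm:gauss}(a).
\item For constraints of class $1$, Gaussian data give $Z_N>0$ almost surely if and only if $N\ge d+1$. For an arbitrary constraint, $N=2d+1$ is enough.
\item By Theorems~\ref{thm:gauss}(c) and~\ref{thm:neg}(a), the least number of boundary values for which some distribution succeeds almost surely for each admissible operator is exactly
\[
d+1\ \text{ for $\zeta_1$ and $\zeta_2$},\qquad 2d\ \text{ for $\zeta_3$},\qquad 2d+1\ \text{ for $\zeta_4$}.
\]
This answers the questions of \cite{AC22} and \cite{Al} recalled above. With these numbers, $S_m\ge\delta/C$ with probability at least $1-\delta$.
\item The same $2d+1$ Gaussian boundary values serve all constraints at once, if solutions may be repeated. Indeed, let $S_m>0$ refer to $\zeta_4$. Every unit vector of $\R^{d+1}$ can be written as $\sum_ic_i\,ju_i(x)$ with $\sum_i|c_i|\le S_m^{-1}$. By \eqref{eq:A}, any $\zeta$ then satisfies $\max_{i_1,\dots,i_n}|\zeta(u_{i_1},\dots,u_{i_n})(x)|\ge\|A_x\|S_m^n$.
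\item Theorem~\ref{thm:exp} provides a finite family of boundary values that works for all of $\LL$. By Theorem~\ref{thm:neg}(b), if $d\ge3$, no finite family works for all $\Lambda$ for $\zeta_2$, $\zeta_3$ or $\zeta_4$. In \cite{ABD} each of finitely many solutions is shown to have a critical point, but these points need not coincide, which is compatible with $Z_N>0$.
\item Some limitations remain. As in \cite{Al}, the constants come from compactness and are not explicit. In Theorem~\ref{thm:neg}(a), the bound $\Lambda$ for $L$ depends on the distribution. For $\alpha<1$, we do not decide whether $Z_N>0$ almost surely when $d<N\le d/\alpha$.
\end{itemize}

The proof of Theorem~\ref{thm:exp} follows the principle of the small-ball method \cite{Men}, that lower bounds do not require concentration. Theorem~\ref{thm:gauss} is a quantitative form of Bulinskaya's lemma; see \cite[\S5]{NS} for related estimates for smooth Gaussian fields. Almost sure dimension counts have also been used for uniqueness in analytic inverse problems \cite{APSS}.

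\section{Rearrangement of boundary values}\label{sec:rearr}

After a translation and a dilation, we may assume that any given ball compactly contained in $\Omega$ is the unit ball $B=B_1$. Put $B'=B_{1/2}$. Let $\kappa\ge0$, and let $\mathcal S$ be a compact subset of $C^\infty(\R^d)$ consisting of positive functions equal to $1$ outside $B'$. Suppose that, for every $\sigma\in\mathcal S$, the problem
\begin{equation}\label{eq:model}
\div(\sigma\nabla w)+\kappa^2w=0\ \text{ in }B,\qquad w=\theta\ \text{ on }\partial B,
\end{equation}
is uniquely solvable. We denote its solution by $\Po_\sigma\theta$. For bounded $\theta$, this is defined through the Poisson kernel.

\begin{thm}\label{thm:rearr}
Let $V\subseteq H^{1/2}(\bo)$ and $\Theta\subseteq L^\infty(\partial B)$ be subspaces of the same finite dimension $m$. Assume that
\begin{itemize}
\item if $d\ge3$, $\Theta$ consists of continuous functions and contains the constants;
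\item if $d=2$, $\Theta$ is spanned by the indicator functions of $m$ arcs that partition $\partial B$.
\end{itemize}
Then there is an isomorphism $T\colon\Theta\to V$ with the following property. For every $\eta>0$ there are a positive $\gamma\in C^\infty(\overline\Omega)$ and $q\in L^\infty(\Omega)$ such that, for every $\sigma\in\mathcal S$, the operator $-\div(\gamma\sigma\nabla\cdot)+q$ is admissible and its solutions satisfy
\[
\|u^{T\theta}-\Po_\sigma\theta\|_{C^2(\overline{B'})}\le\eta\|\theta\|_\infty,\qquad\theta\in\Theta.
\]
Moreover, $\gamma$ is constant and $q=-\kappa^2\gamma$ near $\overline{B'}$, and $q\equiv0$ if $\kappa=0$.
\end{thm}

We add two remarks.
\begin{itemize}
\item For $d\ge3$, any $m$-dimensional space of harmonic polynomials containing the constants can thus be approximated, whatever $V$ is. The planar case is more rigid because diffeomorphisms of the circle preserve cyclic order.
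\item The proof combines the change of variables familiar from the anisotropic Calder\'on problem \cite{KV}, a high-contrast limit, and isotropic approximation \cite{MS}. High contrast is also used in \cite{ABD}, and the flexibility of three-dimensional conductivities appears in another form in \cite{CS}.
\end{itemize}

\section{Proof of Theorem~\ref{thm:exp}}\label{sec:p1}

In this section and the next, $c$ and $C$ denote positive constants that may change from line to line. Unless an operator or a function has been fixed, they depend only on the a priori data. The $W^{2,p}$ theory \cite[Chapters 8 and 9]{GT}, interior in setting (I) and global in setting (II), gives
\begin{equation}\label{eq:reg}
\|u^\phi\|_{H^1(\Omega)}+\|u^\phi\|_{W^{2,2d}(\Omega')}\le C\|\phi\|_H,\qquad L\in\LL.
\end{equation}
Recall that $W^{2,2d}(\Omega')\subseteq C^{1,1/2}(K)$. We begin with a variant of Peetre's theorem \cite{Pee}.

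\begin{lem}\label{lem:jet}
Formula \eqref{eq:A} holds with $x\mapsto A_x$ in $C^{0,1/2}(K)$, and $\|A_x\|\ge c$ in $K$.
\end{lem}

\begin{proof}
Let $u\in C^{1,1/2}(K)$ and $ju(x_0)=0$. Since $\Omega'$ is Lipschitz, we have $|u(x)|\le C|x-x_0|^{3/2}$ and $|\nabla u(x)|\le C|x-x_0|^{1/2}$. Take a smooth periodic function $\chi$ on $\R$ that equals $0$ on an open interval and $1$ on another, and set $\psi(x)=\chi(\log|x-x_0|)$. As $|\nabla^k\psi|\le C_k|x-x_0|^{-k}$, both $\psi u$ and $(1-\psi)u$ belong to $C^{1,1/2}(K)$.

Each of these two functions has zero germ at a sequence of points of $K$ tending to $x_0$. If it is one of the arguments of $\zeta$, the result vanishes at those points by locality, and at $x_0$ by continuity. Hence $\zeta(\dots,u,\dots)(x_0)=0$.

It follows that \eqref{eq:A} holds with $A_x(\xi_1,\dots,\xi_n)=\zeta(\ell_{x,\xi_1},\dots,\ell_{x,\xi_n})(x)$, where $\ell_{x,\xi}$ is the affine function with jet $\xi$ at $x$. This expression is $1/2$-H\"older continuous in $x$. The lower bound follows from Assumption~\ref{ass} and the compactness of $K$.
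\end{proof}

We shall use the Runge approximation property \cite{Lax}, in the form of \cite[Proposition~1]{Al}: for admissible $L$, every $H^1$ solution in a ball $D\Subset\Omega$ is a limit in $L^2(D)$ of $H^1$ solutions in $\Omega$. The next lemma is a rescaled version of an argument of \cite{BU}.

\begin{lem}\label{lem:blow}
Let $L$ be admissible, $x_0\in\Omega$, and let $P$ be a polynomial with $\div(a(x_0)\nabla P)=0$. There are $\phi_r\in H$ such that $u^{\phi_r}(x_0+r\,\cdot)\to P$ in $C^1(\overline{B_1})$ as $r\to0$.
\end{lem}

\begin{proof}
For small $r$, the operators $L_r=-\div(a(x_0+r\,\cdot)\nabla\cdot)+r^2q(x_0+r\,\cdot)$ are uniformly coercive on $H_0^1(B_2)$, and $L_rP\to0$ in $H^{-1}(B_2)$. So the solution $w_r$ of $L_rw_r=0$ with $w_r=P$ on $\partial B_2$ tends to $P$ in $H^1(B_2)$. By the Runge property and the density of $H$ in $H^{1/2}(\bo)$, there is $\phi_r\in H$ with $\|u^{\phi_r}(x_0+r\,\cdot)-w_r\|_{L^2(B_2)}\le r$. The rescaled solutions converge to $P$ in $L^2(B_2)$, and by interior regularity they are bounded in $C^{1,1/2}(\overline{B_1})$. The claim follows.
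\end{proof}

We equip $\LL$ with the metrisable topology of uniform convergence of $a$ and weak* convergence of $q$, and define $\J_{L,x}\colon H\to\R^{d+1}$ by $\J_{L,x}\phi=ju^\phi(x)$. Compactness in this topology is also the basis of the proof of \cite[Theorem~2]{Al}.

\begin{lem}\label{lem:compact}
The space $\LL$ is compact. The solution operator $H\to C^1(K)$ depends continuously on $L\in\LL$ in operator norm. The map $\J_{L,x}$ is onto for all $L\in\LL$ and $x\in K$.
\end{lem}

\begin{proof}
\emph{Step 1: compactness.} Given $L_k\in\LL$, extract a subsequence whose coefficients converge, and let $L$ be the limit operator. If $v_k\rightharpoonup v$ in $H^1(\Omega)$, then $v_k\to v$ in $L^2(\Omega)$, and so $L_kv_k\rightharpoonup Lv$ in $H^{-1}(\Omega)$. Applying this to a weakly convergent subsequence of $L_k^{-1}f$, we find for every $f\in H^{-1}(\Omega)$ a solution $v\in H_0^1(\Omega)$ of $Lv=f$ with $\|v\|\le\Lambda\|f\|$. Being symmetric and onto, $L$ is injective. Thus $L\in\LL$.

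\emph{Step 2: continuity.} Let $L_k\to L$ and $\phi_k\rightharpoonup\phi$ in $H$. By \eqref{eq:reg} and the observation in Step 1, the solutions for $(L_k,\phi_k)$ converge in $C^1(K)$ to the solution for $(L,\phi)$. So do the solutions for $(L,\phi_k)$. Since the unit ball of $H$ is weakly sequentially compact, this gives convergence in operator norm.

\emph{Step 3: surjectivity.} If $x\in\Omega$, apply Lemma~\ref{lem:blow} to $1,y_1,\dots,y_d$. For small $r$, the resulting $d+1$ jets at $x$ are linearly independent.

In setting (II) we must also consider $x\in\bo$. Extend $a$ to a Lipschitz, symmetric and elliptic field on a smooth domain $\tilde\Omega\Supset\Omega$, and set $q=t$ in $\tilde\Omega\setminus\Omega$. For large $t$, the extended operator has trivial Dirichlet kernel. Otherwise, along a sequence $t\to\infty$, $L^2$-normalised null vectors $v_t$ would satisfy $\|\nabla v_t\|_{L^2}^2+t\|v_t\|^2_{L^2(\tilde\Omega\setminus\Omega)}\le C$, and would accumulate at a non-zero Dirichlet null vector of $L$ in $\Omega$.

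The interior case, applied in $\tilde\Omega$, now gives $d+1$ solutions in $W^{2,2d}(\Omega)$ with independent jets at $x$. Approximate them in $W^{2,2d}(\Omega)$ by functions in $C^\infty(\overline\Omega)$, whose traces lie in $H$. By the global $W^{2,2d}$ estimate, the solutions with these traces are close to the original ones in $C^1(K)$. Their jets are therefore independent too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Set $T_{L,x}(\phi_1,\dots,\phi_n)=A_x(\J_{L,x}\phi_1,\dots,\J_{L,x}\phi_n)$. By Lemmata~\ref{lem:jet} and~\ref{lem:compact}, this is a non-zero multilinear form on $H$, and it is jointly continuous in $(L,x,\phi_1,\dots,\phi_n)$. The support of $\nu$ spans a dense subspace, so $T_{L,x}$ is non-zero at some point of $(\operatorname{supp}\nu)^n$. Hence $(L,x)$ has a neighbourhood $U$, and there is an open set $O\subseteq H^n$ with $\nu^{\otimes n}(O)>0$, such that $|T|$ is bounded away from zero on $U\times O$.

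Cover the compact set $\LL\times K$ by finitely many such neighbourhoods $U_1,\dots,U_{C_1}$, with corresponding sets $O_k$. Let $C_3$ be the least of the lower bounds, and let $p=\min_k\nu^{\otimes n}(O_k)$. By Chernoff's inequality and the union bound, with probability at least $1-C_1e^{-pN/8}$ every $O_k$ contains $(\phi_1^l,\dots,\phi_n^l)$ for at least $pN/2$ indices $l$. The theorem follows with $C_2=p/8$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:p2}

We write $\J_x$ for $\J_{L,x}$ and $\Sigma$ for the covariance of $\nu$. If $\phi\sim\nu$, then $\J_x\phi$ has covariance $\Gamma_x=\J_x\Sigma\J_x^*$. By Lemma~\ref{lem:compact}, this matrix is positive definite and continuous in $(L,x)$. Hence
\begin{equation}\label{eq:cov}
cI\le\Gamma_x\le CI.
\end{equation}

The gradients of the solutions need not be Lipschitz, so a uniform grid would not give the exact exponents. We use instead an adaptive partition in the manner of Birman and Solomjak \cite{BS}.

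\begin{lem}\label{lem:cells}
Let $\epsilon\in(0,1]$. The set $K$ is a union of at most $C\epsilon^{-d/\alpha}$ compact sets $Q$, of diameter at most $C\epsilon^{1/\alpha}$, with the following property. If $x_Q\in Q$, $\phi\sim\nu$ and $g=\J_{x_Q}\phi$, then
\[
\sup_{x\in Q}|\J_x\phi-g|\le C\epsilon(|g|+Y),
\]
where $Y\ge0$ is a function of $\phi$ that is independent of $g$ and satisfies $\E Y\le1$.
\end{lem}

\begin{proof}
\emph{Step 1: the partition.} Extend $ju^\phi|_{\Omega'}$ to $X^\phi\in W^{1,2d}(\R^d;\R^{d+1})$ by a fixed bounded linear extension operator. Define the measure $\lambda(G)=\E\int_G|\nabla X^\phi|^{2d}\,dx$. By \eqref{eq:reg}, $\lambda(\R^d)\le C$. For a cube $G$ of side $r$, the inequalities of Morrey and Jensen give
\[
\E\operatorname{osc}_GX^\phi\le C\big(r^d\lambda(G)\big)^{1/(2d)}.
\]
Start with the cubes of a grid of side $\epsilon^{1/\alpha}$ that meet $K$. Repeatedly split into $2^d$ equal cubes every cube with $r^d\lambda(G)>\epsilon^{2d}$. At most $Cr^d\epsilon^{-2d}$ cubes of side $r$ are split. Summing over $r=2^{-k}\epsilon^{1/\alpha}\le2^{-k}\epsilon$, we see that there are at most $C\epsilon^{-d}$ splittings in all. Let the sets $Q$ be the non-empty intersections of the final closed cubes with $K$. The seminorm $\omega(\phi)=\sup_{x\in Q}|\J_x\phi-\J_{x_Q}\phi|$ then satisfies $\E\omega(\phi)\le C\epsilon$.

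\emph{Step 2: decoupling.} Write $\phi=Rg+\phi'$ with $R=\Sigma\J_{x_Q}^*\Gamma_{x_Q}^{-1}$. The two terms are centred and independent, so Jensen's inequality bounds both $\E\omega(Rg)$ and $\E\omega(\phi')$ by $C\epsilon$. The seminorm $v\mapsto\omega(Rv)$ is the supremum of the linear forms $v\mapsto w\cdot v$ that it dominates. For each of these, \eqref{eq:cov} gives $c|w|\le\E|w\cdot g|\le\E\omega(Rg)\le C\epsilon$. Hence $\omega(Rg)\le C\epsilon|g|$, and we take $Y=\omega(\phi')/(C\epsilon)$.
\end{proof}

Put $\rho(\epsilon)=\epsilon$ for the standard constraints and $\rho(\epsilon)=\epsilon\log^{n-1}(e/\epsilon)$ otherwise.

\begin{lem}\label{lem:small}
Let $g=(g_1,\dots,g_n)$ consist of independent centred Gaussian vectors in $\R^{d+1}$ whose covariances satisfy \eqref{eq:cov}, and let $A=A_x$. Then
\[
\P\big(|A(g)|\le t\epsilon(1+|g|)^n\big)\le Ct\rho(\epsilon),\qquad t\ge1,\ \epsilon\in(0,1].
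\]
The same holds, with $n=1$ and $\rho(\epsilon)=\epsilon$, for every linear form $A$ of norm one.
\end{lem}

\begin{proof}
Let $v(\tau)$ be the volume of $\{z\in[-1,1]^{n(d+1)}:|A(z)|\le\tau\}$. We claim that $v(\tau)\le C\rho(\tau)$ for $\tau\le1$.

Some coefficient of $A$ has modulus at least $c$. Freeze all coordinates except the $n$ that appear in the corresponding monomial. We obtain a polynomial $p(z_1,\dots,z_n)$, affine in each variable, with that leading coefficient. Writing $p=z_1p_1+p_0$, we bound the volume of $\{|p|\le\tau\}$ by $\int\min(2,2\tau/|p_1|)\,dz_2\cdots dz_n$. For $n=1$ this is at most $C\tau$. Splitting the values of $|p_1|$ dyadically, we obtain $C\tau\log^{n-1}(e/\tau)$ by induction on $n$.

For a determinant, write $|\det(z_1,\dots,z_n)|=\delta_1\cdots\delta_n$, where $\delta_i$ is the distance of $z_i\in[-1,1]^n$ from the span of the previous columns. Integration in $z_n$ gives at most $C\tau/(\delta_1\cdots\delta_{n-1})$. This is integrable, because each remaining $\delta_i$ is the distance from a subspace of codimension at least two. The claim is proved.

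It implies that $v(t\epsilon)\le Ct\rho(\epsilon)$ for all $t\ge1$. The density of $g$ is at most $Ce^{-c|z|^2}$. Decomposing into the shells $k-1\le|z|<k$ and using the homogeneity of $A$, we bound the probability in the statement by
\[
C\sum_{k\ge1}e^{-c(k-1)^2}k^{n(d+1)}v(2^nt\epsilon)\le Ct\rho(\epsilon).\qedhere
\]
\end{proof}

We turn to the configurations in which the constraint fails. We use the following consequence of Brouwer's theorem.
\begin{enumerate}
\item[(B)] A continuous map $\Phi\colon\overline{B_r}\subseteq\R^k\to\R^k$ with $|\Phi(z)-z|\le r$ has a zero. In particular, if a $C^1$ map has a zero with invertible differential, then every continuous map uniformly close to it has a zero nearby.
\end{enumerate}
We also note that, for a positive definite $a_0$ and $b\ne0$, there are homogeneous quadratic polynomials $p_1,\dots,p_d$ with
\begin{equation}\label{eq:quad}
\div(a_0\nabla p_k)=0,\qquad b\cdot\nabla p_k(y)=y_k.
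\end{equation}
To find the Hessian of $p_k$, take a symmetric matrix that maps $b$ to $e_k$. Then add a multiple of $\tau\otimes\tau$, where $0\ne\tau\perp b$, to satisfy the first condition.

It is convenient to allow $\D u=(\partial_iu)_{i\in I}$ for any non-empty $I\subseteq\{0,\dots,d\}$, where $\partial_0u=u$ and $n=|I|$. A family of functions is \emph{degenerate at $x$} if there is $\xi\ne0$ such that $\xi\cdot\D v(x)=0$ for all its members $v$. This property passes to linear combinations, and it is preserved by translations and dilations.

\begin{lem}\label{lem:model}
Let $a_0$ be positive definite. There are $n+d-1$ linearly independent polynomial solutions of $\div(a_0\nabla P)=0$ such that every family sufficiently close to them in $C^1(\overline{B_{1/2}})$ is degenerate at some point of $\overline{B_{1/2}}$. If $I\supsetneq\{0\}$, one of these polynomials is the constant $1$.
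\end{lem}

\begin{proof}
If $I=\{0\}$, take $y_1,\dots,y_d$ and use (B). Otherwise fix $i_*\in I\setminus\{0\}$. Take the functions $y_i$ for $i\in I\setminus\{i_*\}$, where $y_0=1$, followed by the polynomials \eqref{eq:quad} with $b=e_{i_*}$. Call them $P_j$. Set $\xi_{i_*}=1$ and let $\xi'$ collect the other components of $\xi$. The map $(\xi',y)\mapsto(\xi\cdot\D P_j(y))_j$ equals the identity of $\R^{n+d-1}$ plus terms of degree at least two. So (B) applies.
\end{proof}

\begin{lem}\label{lem:fail}
We have $\P(Z_d=0)\ge c$ and, for the standard constraints, $\P(S_{n+d-1}=0)\ge c$.
\end{lem}

\begin{proof}
Fix $L\in\LL$. It suffices to find solutions for which the constraint fails, and continues to fail after small perturbations in $C^1(K)$. Indeed, by Lemma~\ref{lem:compact} it then fails on the product of a neighbourhood of $L$ and an open set of boundary values. The result follows because $\nu$ has full support and $\LL$ is compact. For $S_{n+d-1}$, such solutions are given by Lemmata~\ref{lem:blow} and~\ref{lem:model} near any $x_0\in\Omega'$.

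Consider $Z_d$. By Lemmata~\ref{lem:jet} and~\ref{lem:compact}, there are solutions $v_2,\dots,v_n$ such that
\[
\zeta(u,v_2,\dots,v_n)=b_0u+b\cdot\nabla u,
\]
where $b_0$ and $b$ are continuous and do not both vanish identically in $\Omega'$.

If $b(x_0)\ne0$ for some $x_0\in\Omega'$, apply Lemma~\ref{lem:blow} to the polynomials \eqref{eq:quad} associated with $a(x_0)$ and $b(x_0)$. This gives solutions $u_r^k$ such that
\[
r\,\zeta(u_r^k,v_2,\dots,v_n)(x_0+ry)\to y_k,\qquad k=1,\dots,d,
\]
uniformly for $|y|\le1$. If $b\equiv0$, choose $x_0\in\Omega'$ with $b_0(x_0)\ne0$ and use the polynomials $y_k/b_0(x_0)$. The same limit then holds without the factor $r$. In both cases we fix a small $r$. By (B) and \eqref{eq:A}, the $d$ functions $\zeta(u_r^k,v_2,\dots,v_n)$ have a common zero, and this remains true after small perturbations of all their arguments.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
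\emph{Step 1: tensorisation.} We recall a standard estimate (cf.\ \cite{RV}). Suppose that $W\ge0$ and that $\P(W\le t\epsilon)\le Mt$ for all $t\ge1$. Then
\[
\E e^{-W^2/\epsilon^2}=\int_0^\infty2te^{-t^2}\P(W\le t\epsilon)\,dt\le2M.
\]
By Markov's inequality, independent copies of $W$ satisfy
\begin{equation}\label{eq:tensor}
\P(W_1^2+\dots+W_N^2\le N\epsilon^2)\le(2eM)^N.
\end{equation}

\emph{Step 2: the upper bounds in (a) and (b).} Fix a set $Q$ from Lemma~\ref{lem:cells}. Let $\phi_1,\dots,\phi_n\sim\nu$ be independent, with associated $g_i$ and $Y_i$, and put $W=\min_Q|\zeta(u^{\phi_1},\dots,u^{\phi_n})|$. We have $\|A_x-A_{x_Q}\|\le C\epsilon$ in $Q$, so multilinearity gives
\[
W\ge|A_{x_Q}(g)|-C\epsilon(1+|g|)^nY,\qquad Y=\prod_{i=1}^n(1+Y_i).
\]
Here $Y$ is independent of $g$ and $\E Y\le2^n$. Applying Lemma~\ref{lem:small} conditionally on $Y$, we get
\[
\P(W\le t\epsilon)\le C\,\E(t+CY)\rho(\epsilon)\le Ct\rho(\epsilon),\qquad t\ge1.
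\]
If $Z_N\le\epsilon$, then for some $Q$ all the $N$ copies of $W$ are at most $\epsilon$. By \eqref{eq:tensor} and the union bound,
\[
\P(Z_N\le\epsilon)\le C\epsilon^{-d/\alpha}(C\rho(\epsilon))^N.
\]
This gives (a). In (b) we have $\alpha=1$ and $\rho(\epsilon)=\epsilon$, and we absorb the constants by using $N+1\le(d+2)(N-d)$.

\emph{Step 3: the upper bound in (c).} Take $\alpha=1$ in Lemma~\ref{lem:cells}, and cover the unit sphere of $\R^n$ by at most $C\epsilon^{1-n}$ closed caps $D$ of radius $\epsilon$ and centre $\xi_D$. For each pair $(Q,D)$,
\[
W:=\min_{x\in Q,\,\xi\in D}|\xi\cdot\D u^\phi(x)|\ge|\xi_D\cdot\D u^\phi(x_Q)|-C\epsilon(1+|g|)(1+Y).
\]
The first term on the right is the modulus of a linear form of norm one in $g$. Hence $\P(W\le t\epsilon)\le Ct\epsilon$ by Lemma~\ref{lem:small}. If $S_m\le\epsilon$, then $W_1^2+\dots+W_m^2\le m\epsilon^2$ for some pair $(Q,D)$. So \eqref{eq:tensor} gives $\P(S_m\le\epsilon)\le C\epsilon^{1-n-d}(C\epsilon)^m$, and the constants are absorbed as before.

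\emph{Step 4: the lower bounds.} The assertions for $N\le d$ and $m<n+d$ follow from Lemma~\ref{lem:fail}. Next, for every fixed $x$,
\[
\P\big(|\zeta(u^{\phi_1},\dots,u^{\phi_n})(x)|\le\epsilon\big)\ge c\epsilon.
\]
Indeed, with probability at least $c$ we have $\|\phi_i\|_H\le1$ for all $i\ge2$. Conditionally on such values, the variable is a centred Gaussian with variance at most $C$.

With probability at least $c$, the first $d$ groups of solutions have a common zero of $\zeta$. Condition on these groups and choose such a zero. By independence, the other groups all satisfy $|\zeta|\le\epsilon$ there with probability at least $(c\epsilon)^{N-d}$. This proves the lower bounds in (a) and (b).

For (c), condition on the first $n+d-1$ solutions being degenerate at some $x$, with unit vector $\xi$. Each of the remaining $m-n-d+1$ solutions independently satisfies $|\xi\cdot\D u(x)|\le\epsilon$ with probability at least $c\epsilon$.
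\end{proof}

\section{Proof of Theorem~\ref{thm:neg}}\label{sec:p3}

We use Theorem~\ref{thm:rearr} and its notation. In part (a) we take $B\Subset\Omega'$.

\begin{lem}\label{lem:open}
Let $m=n+d-1$. Suppose that $d\ge3$ and $0\in I$, or that $d=2$ and $\D$ corresponds to a standard constraint. For every linearly independent tuple in $H^{1/2}(\bo)^m$ there is an admissible $L$ such that, for all tuples in a neighbourhood of it, the solutions are degenerate at some point of $\overline{B'}$. If $d\ge3$ and $I\ne\{0\}$, then $L=-\div(\gamma\nabla\cdot)$ with a smooth positive scalar $\gamma$.
\end{lem}

\begin{proof}
Call a tuple in $C^2(\overline{B'})^m$ \emph{stably degenerate} if every nearby tuple is degenerate at some point. It suffices to find $\kappa$, and a basis $\theta_1,\dots,\theta_m$ of a space $\Theta$ allowed in Theorem~\ref{thm:rearr}, such that $(\Po_1\theta_j)_j$ is stably degenerate. Indeed, apply that theorem with $\mathcal S=\{1\}$, with $V$ the span of the given tuple, and with $\eta$ small. The resulting $L$ has constant coefficients near $\overline{B'}$, so $\phi\mapsto u^\phi\in C^2(\overline{B'})$ is continuous. The conclusion then holds near the basis $(T\theta_j)_j$ of $V$ and, after a change of basis, near the given tuple.

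\emph{Case 1: $d\ge3$ and $I\supsetneq\{0\}$.} Take $\kappa=0$ and the traces of the harmonic polynomials of Lemma~\ref{lem:model}.

\emph{Case 2: $d\ge3$ and $I=\{0\}$.} Let $w(|x|)$ be the entire radial solution of $\Delta w+\kappa^2w=0$ with $w(0)=1$. Choose $\kappa$ so that $\kappa^2$ is not a Dirichlet eigenvalue of $-\Delta$ in $B$ and $w$ has a zero $r_0<1/2$. The $d$ solutions $w,\partial_1w,\dots,\partial_{d-1}w$ have traces spanning $\Theta=\operatorname{span}\{1,x_1,\dots,x_{d-1}\}$. They all vanish at $r_0e_d$, where their gradients are $w'(r_0)e_d$ and $w'(r_0)e_i/r_0$ for $i<d$. Since $w'(r_0)\ne0$, (B) applies.

\emph{Case 3: $d=2$.} Here $m=2$ for $\zeta_1$ and $\zeta_2$, $m=3$ for $\zeta_3$, and $m=4$ for $\zeta_4$. In polar coordinates,
\[
\Po_1\theta=\sum_{\ell\in\mathbb Z}\hat\theta(\ell)\frac{J_{|\ell|}(\kappa r)}{J_{|\ell|}(\kappa)}e^{i\ell\vartheta},
\]
where $J_\ell$ are the Bessel functions. Let $\kappa_*\approx5.14$ be the first positive zero of $J_2$. It is not a zero of any other $J_\ell$, and the first zero $\kappa_0\approx2.40$ of $J_0$ satisfies $\kappa_0<\kappa_*/2$.

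Let the first arc be $(0,\pi/2)$ and, if $m\ge3$, let the second be $(\pi/2,3\pi/4)$. Then $\Theta$ has a basis that begins with $1$, with a function whose Fourier component of order $\pm2$ is $\sin2\vartheta$, and, if $m\ge3$, with a function for which this component is $\cos2\vartheta$. Multiply the corresponding solutions by $J_0(\kappa)$, $J_2(\kappa)$ and $J_2(\kappa)$, respectively. As $\kappa\to\kappa_*$, they converge in $C^2(\overline{B'})$ to
\[
w_0=J_0(\kappa_*r),\qquad w_1=J_2(\kappa_*r)\sin2\vartheta,\qquad w_2=J_2(\kappa_*r)\cos2\vartheta.
\]
It remains to check that closeness to these functions forces degeneracy, whatever the fourth function is when $m=4$.

For $\zeta_1$, the map $(w_0,w_1)$ has a zero with invertible differential at $r=\kappa_0/\kappa_*$, $\vartheta=0$. For $\zeta_2$, the map $(\partial_1w_0,\partial_1w_1)$ has such a zero at the origin. In both cases (B) applies.

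For $\zeta_3$ and $\zeta_4$, write $z=x_1+ix_2$. Near the origin, both $w_2+iw_1$ and $(w_2+iw_1)/w_0$ are analytic in $(x_1,x_2)$ and have the form $\beta z^2+O(|z|^4)$ with $\beta>0$. Let $U$ be $C^2$-close to one of them, and let $v$ be any real $C^1$ function. For each unit vector $\xi\in\R^2\cong\mathbb C$, the derivative $\partial_\xi U$ is $C^1$-close to $2\beta\xi z$ on a small fixed disc. By the contraction principle it has a unique zero $z(\xi)$ there, which is continuous and even in $\xi$. The continuous odd function $\xi\mapsto\partial_\xi v(z(\xi))$ vanishes for some $\xi$. At the point $z(\xi)$, therefore,
\[
\partial_\xi\operatorname{Re}U=\partial_\xi\operatorname{Im}U=\partial_\xi v=0.
\]
This settles $\zeta_3$. For $\zeta_4$, let $u_0$ be the function close to $w_0$, and apply the argument to the quotients of the other three functions by $u_0$. We obtain a point where all four functions $u$ satisfy $\partial_\xi u-(\partial_\xi u_0/u_0)u=0$.
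\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(a)]
Suppose first that $\D$ is as in Lemma~\ref{lem:open}, and let $\mu$ be the distribution of the tuple. For $\mathcal I\subseteq\{1,\dots,m\}$, let $X_{\mathcal I}$ be the Borel set of tuples for which $(\phi_i)_{i\in\mathcal I}$ is a basis of the span of $\phi_1,\dots,\phi_m$. One of these finitely many sets has positive measure. By separability, it contains a tuple $\phi^*$ all of whose neighbourhoods meet $X_{\mathcal I}$ in a set of positive measure.

Complete $(\phi_i^*)_{i\in\mathcal I}$ with fixed functions to a linearly independent tuple of length $n+d-1$, and take the operator $L$ of Lemma~\ref{lem:open}. If $\phi\in X_{\mathcal I}$ is close to $\phi^*$, then $(\phi_i)_{i\in\mathcal I}$, completed with the same functions, yields solutions that are degenerate at some point. Since their span contains $u^{\phi_1},\dots,u^{\phi_m}$, the result follows.

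The remaining cases are $\zeta_2$ and $\zeta_3$ with $d\ge3$. Apply what we have just proved to $I\cup\{0\}$ and to the random tuple $(1,\phi_1,\dots,\phi_m)$. As $q=0$, we have $u^1\equiv1$. So the vector $\xi$ that witnesses degeneracy has $\xi_0=0$, and it witnesses degeneracy for $I$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}(b)]
We may assume that $x_0=0$, that $B\Subset\Omega$, that $1\in V$ and that $\dim V=m+1\ge2$. Take $\kappa=0$ and $h_j=\operatorname{Re}(x_1+ix_2)^{j+1}$ for $j=1,\dots,m$. Set
\[
\Phi(\sigma)=(\nabla\Po_\sigma h_j(0))_{j=1}^m\in\R^{dm},
\]
so that $\Phi(1)=0$.

\emph{Step 1: the differential of $\Phi$ at $1$ is onto.} Let $\mathcal G$ be the Green function of $B$. In a direction $b\in C_c^\infty(B'\setminus\{0\})$, the derivative of $\Po_\sigma h_j(x)$ is $-\int b\,\nabla h_j\cdot\nabla_y\mathcal G(x,y)\,dy$. If the differential were not onto, there would be vectors $\xi_j\in\R^d$, not all zero, with
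\[
\sum_{j=1}^m\nabla h_j(y)\cdot\nabla_y\big(\xi_j\cdot\nabla_x\mathcal G(0,y)\big)=0,\qquad y\in B'\setminus\{0\}.
\]
The function $\xi\cdot\nabla_x\mathcal G(0,y)$ is a non-zero constant times $\xi\cdot y/|y|^d$, plus a smooth function. Let $j$ be the least index with $\xi_j\ne0$. As $y\to0$, the leading part of the sum is homogeneous of degree $j-d$, and its vanishing gives
\[
|y|^2\,\xi_j\cdot\nabla h_j=d(j+1)(\xi_j\cdot y)h_j.
\]
The right-hand side is a non-zero product of real linear forms, so it is not divisible by the irreducible polynomial $|y|^2$. This is a contradiction.

\emph{Step 2: an exact zero.} By Step 1, there are $b_1,\dots,b_{dm}$ such that $\sigma_t=1+\sum_it_ib_i$ satisfies $\Phi(\sigma_t)=t+o(|t|)$. Choose $t_0$ so small that $\sigma_t\ge1/2$ and $|\Phi(\sigma_t)-t|\le t_0/2$ for $|t|\le t_0$. Apply Theorem~\ref{thm:rearr} with $\mathcal S=\{\sigma_t:|t|\le t_0\}$ and $\Theta=\operatorname{span}\{1,h_1,\dots,h_m\}$. Let $u_{j,t}$ be the solution for the conductivity $\gamma\sigma_t$ with boundary value $Th_j$.

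For small $\eta$, the continuous map $t\mapsto(\nabla u_{j,t}(0))_j$ is within $t_0$ of the identity. By (B), it vanishes at some $t$. If $t_0$ and $\eta$ are small enough, the functions $1,u_{1,t},\dots,u_{m,t}$ are linearly independent, being close to $1,h_1,\dots,h_m$ in $B'$. Their boundary values therefore span $V$, and $\gamma\sigma_t$ is the required conductivity.
\end{proof}

\section{Proof of Theorem~\ref{thm:rearr}}\label{sec:p4}

We need the following facts on $G$-convergence of symmetric matrix fields with common ellipticity bounds \cite[Chapter~1]{All}. This convergence is metrisable, sequentially compact and local, and it is implied by almost everywhere convergence. If $a_k$ $G$-converges to $a$, $v_k\rightharpoonup v$ in $H^1(\Omega)$, and $\div(a_k\nabla v_k)$ converges strongly in $H^{-1}(\Omega)$, then the limit is $\div(a\nabla v)$. We also use the theorem of Marino and Spagnolo \cite{MS}: every bounded, symmetric, uniformly elliptic matrix field is the $G$-limit of a sequence of scalar fields with common positive upper and lower bounds.

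\begin{proof}[Proof of Theorem~\ref{thm:rearr}]
\emph{Step 1: the isomorphism $T$.} For $\phi\in V$, let $v^\phi$ be harmonic in $\Omega\setminus\overline B$, equal to $\phi$ on $\bo$, and with zero normal derivative on $\partial B$. Its trace $f^\phi$ on $\partial B$ is smooth. If $f^\phi=0$, the extension of $v^\phi$ by zero is harmonic in $\Omega$ and vanishes in $B$, so $\phi=0$. The functions $f^\phi$ thus form a space of dimension $m$. Consequently, there are points $y_1,\dots,y_m\in\partial B$ and a basis $\psi_1,\dots,\psi_m$ of $V$ such that $f_j:=f^{\psi_j}$ satisfies $f_j(y_i)=\delta_{ij}$.

The space $\Theta$ has a basis of non-negative functions $\theta_1,\dots,\theta_m$ with sum $1$. For $d=2$, take the indicator functions of the arcs, and label the arcs and the points $y_j$ in the same cyclic order. For $d\ge3$, complete $1$ to a basis $1,h_1,\dots,h_{m-1}$. Then take $\theta_j=1/m+th_j$ for $j<m$, with $t>0$ small, and $\theta_m=1-\sum_{j<m}\theta_j$. We define $T\theta_j=\psi_j$. It suffices to prove the approximation for these $m$ functions.

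\emph{Step 2: there are diffeomorphisms $\Psi_k$ of $\partial B$, isotopic to the identity, such that $f_j\circ\Psi_k\to\theta_j$ weak* in $L^\infty(\partial B)$.} Let $d\ge3$. Up to a null set, partition $\partial B$ into open cells $G$ of diameter at most $1/k$, and split each cell into $m$ open pieces of measures $\int_G\theta_j$. By Vitali's covering theorem, we can fill each piece, up to a fraction $1/k$ of its measure, with finitely many disjoint closed caps. Let $E_j^k$ be the union of the caps in the pieces with label $j$. The indicator function of $E_j^k$ converges weak* to $\theta_j$, and the measure of the complement of $\bigcup_jE_j^k$ tends to zero.

On a connected manifold of dimension at least two, the diffeomorphisms isotopic to the identity act transitively on tuples of distinct points. One of them therefore maps the centres of the caps of $E_j^k$ into the $1/k$-neighbourhood of $y_j$, for every $j$. Precomposing it with a diffeomorphism that shrinks each cap towards its centre, we obtain $\Psi_k$ that maps all of $E_j^k$ into that neighbourhood.

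If $d=2$, let $E_j^k$ be closed arcs that exhaust the interior of the $j$th arc. Since the cyclic orders agree, there is an orientation-preserving diffeomorphism $\Psi_k$ with the same property.

In both cases, the difference between $f_j\circ\Psi_k$ and the indicator function of $E_j^k$ is bounded and tends to zero in measure. This proves the assertion.

For $x\in\overline{B'}$ and $\sigma\in\mathcal S$, the Poisson kernels of \eqref{eq:model} and their $x$-derivatives of order at most two form a compact subset of $C(\partial B)$. Hence $\Po_\sigma(f_j\circ\Psi_k)\to\Po_\sigma\theta_j$ in $C^2(\overline{B'})$, uniformly in $\sigma$. We fix $\Psi=\Psi_k$ with $k$ large.

\emph{Step 3: a weakly conducting twisted ball.} Using the isotopy, extend $\Psi$ to a diffeomorphism $F$ of $\overline B$ that preserves $|x|$ and equals the identity in $B_{2/3}$. For $\delta>0$, set $a_\delta$ equal to the identity matrix and $q_\delta=0$ outside $B$, and
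\[
a_\delta=\delta\,\frac{DF\,DF^T}{\det DF}\circ F^{-1},\qquad q_\delta=-\frac{\delta\kappa^2}{\det DF}\circ F^{-1}\qquad\text{in }B.
\]
Consider $L_{\delta,\sigma}=-\div(\sigma a_\delta\nabla\cdot)+q_\delta$. By a change of variables, the solution of $L_{\delta,\sigma}u=0$ in $B$ with trace $h$ is determined by $u\circ F=\Po_\sigma(h\circ\Psi)$. In particular, $u=\Po_\sigma(h\circ\Psi)$ in $B_{2/3}$.

Let $\delta\mathcal N_\sigma$ be the Dirichlet-to-Neumann map of $L_{\delta,\sigma}$ in $B$. The operators $\mathcal N_\sigma\colon H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$ are independent of $\delta$ and uniformly bounded. Let $\mathcal N$ be the Dirichlet-to-Neumann map on $\partial B$ of the Laplacian in $\Omega\setminus\overline B$, with zero data on $\bo$. It is coercive, hence invertible.

A function $h$ is the trace on $\partial B$ of a solution in $\Omega$ with boundary value $\phi$ if and only if the fluxes match, that is,
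\[
\mathcal N(h-f^\phi)+\delta\mathcal N_\sigma h=0.
\]
For small $\delta$ this equation has a unique solution, and $h\to f^\phi$ in $H^{1/2}(\partial B)$ as $\delta\to0$, uniformly in $\sigma$. Therefore $L_{\delta,\sigma}$ has trivial Dirichlet kernel, and its solution with boundary value $\psi_j$ converges to $\Po_\sigma(f_j\circ\Psi)$ in $C^2(\overline{B'})$, uniformly in $\sigma$. We fix a small $\delta$ and set $q=q_\delta$.

\emph{Step 4: smooth scalar coefficients.} Take scalar fields that $G$-converge to $a_\delta$. By locality, we may redefine them to be $\delta$ in $B_{2/3}$. Mollifying and using metrisability, we obtain $\gamma_k\in C^\infty(\overline\Omega)$ that have common positive bounds, equal $\delta$ in $B_{3/5}$, and $G$-converge to $a_\delta$. If $\sigma_k\to\sigma$ in $\mathcal S$, then $\gamma_k\sigma_k$ $G$-converges to $\sigma a_\delta$, again by locality.

The operators $L_k=-\div(\gamma_k\sigma_k\nabla\cdot)+q$ have uniformly bounded inverses for large $k$. Otherwise, along a subsequence, there would be unit vectors $v_k\in H_0^1(\Omega)$ with $L_kv_k\to0$ in $H^{-1}(\Omega)$ and $v_k\rightharpoonup v$. Since $qv_k\to qv$ in $L^2(\Omega)$, we would get $L_{\delta,\sigma}v=0$, and so $v=0$. Testing $L_kv_k$ with $v_k$ would then give $\nabla v_k\to0$ in $L^2(\Omega)$, a contradiction.

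The solutions for $L_k$ with boundary value $\psi_j$ are thus bounded in $H^1(\Omega)$, and the same passage to the limit shows that they converge weakly to the solution for $L_{\delta,\sigma}$. The coefficients converge smoothly in $B_{3/5}$, so interior regularity gives convergence in $C^2(\overline{B'})$. As $\mathcal S$ is compact and the sequence $\sigma_k$ was arbitrary, both the invertibility and the convergence are uniform over $\mathcal S$. Taking $\gamma=\gamma_k$ with $k$ large and combining Steps 2, 3 and 4 completes the proof.
\end{proof}

\end{document}
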